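\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WB}{\textsf{WeightedBatch}}
\newcommand{\Pipe}{\textsf{PipeSSP}}
\newcommand{\Prune}{\textsf{PruneSSP}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Near-Optimal Parallel Algorithms for\\ Non-Monotone Submodular Maximization over $k$-Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many adaptive rounds are needed to maximize a non-negative submodular function subject to a $k$-system constraint. The existing parallel algorithm has a ratio of $1/(k+\Theta(\sqrt{k}))$. It takes $\OO(\sqrt{k}\log^2 n)$ rounds, or $\OO(\sqrt{k}\log^3 n)$ rounds if only nearly linearly many queries are allowed. We show that the number of rounds need not grow with $k$, and that it eventually decreases with $k$. Our first algorithm has a ratio of $(1-\epsilon)/(k+2+1/k)$, uses $\OO(\log n)$ rounds and makes $\tilde{\OO}(n)$ queries, with bounds independent of $k$. Its denominator is within an additive constant of the sequential hardness bound $k+1/2$, and its adaptivity is optimal up to a factor of $\log\log n$. For monotone functions it attains the greedy ratio $(1-\epsilon)/(k+1)$. Our second algorithm applies once $k$ exceeds a fixed power of $\log n$. It has a ratio of $(1-\epsilon)/k$ and uses $\OO(\log n/\log k)$ rounds, which is optimal up to a constant factor. Finally, the first algorithm extends to a $k$-system combined with $d$ knapsack constraints, again with $\OO(\log n)$ rounds and $\tilde{\OO}(n)$ queries.
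\end{abstract}

\section{Introduction}\label{sec:intro}

Many selection tasks in machine learning, such as summarizing data, recommending items and choosing seed users in a network, ask for a feasible set that maximizes a submodular function. The function is often non-monotone, since it rewards diversity as well as coverage. On large inputs the main cost is the evaluation of this function, so one would like to make few evaluations and to make them in parallel.

Greedy algorithms are poorly suited to this, because each choice waits for the previous one. Balkanski and Singer~\cite{BS18} measured such waiting by the \emph{adaptive complexity} (or adaptivity) of an algorithm, which is the number of successive batches of queries that it issues. For a cardinality constraint they proved that a constant ratio requires $\Omega(\log n/\log\log n)$ rounds and is attainable in $\OO(\log n)$ rounds.

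Applications usually impose richer constraints, and submodular maximization subject to a $k$-system constraint (\textbf{SSP}) is the standard problem that covers them. It includes intersections of $k$ matroids, matchings and many scheduling constraints. Cui, Han, Tang, Li, Zhiyuli and Li~\cite{CHT23} gave the first algorithm for the non-monotone SSP with a proven ratio and sublinear adaptivity. Their ratio is $(1-\epsilon)^5(\sqrt{k+1}+1)^{-2}$. They need $\OO(\sqrt{k}\log^2 n)$ rounds, and $\OO(\sqrt{k}\log^3 n)$ rounds to obtain a nearly linear number of queries. This leaves open whether general $k$-systems are really harder to parallelize than a cardinality constraint, and how the difficulty depends on $k$.

The applications in~\cite{CHT23} also carry a knapsack constraint. The algorithms there accept only one of the two kinds of constraint, so the other is removed in the experiments. We write \textbf{SSKP} for the problem with a $k$-system constraint and $d$ knapsack constraints.

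\medskip\noindent\textbf{Contributions.} We determine the adaptive complexity of obtaining an $\Omega(1/k)$ ratio for the SSP. It is $\Theta(\log n/\log k)$ when $k$ is at least a fixed power of $\log n$, and it lies between $\Omega(\log n/\log\log n)$ and $\OO(\log n)$ for smaller $k$. The lower bounds are those of~\cite{BS18}. Our results, for fixed $\epsilon$, are as follows.
\begin{itemize}
\item For the non-monotone SSP, the algorithm \Pipe{} has a ratio of $(1-\epsilon)k/(k+1)^2$ with $\OO(\log n)$ adaptivity and $\OO(n\log^3 n)$ queries. Neither bound depends on $k$. For every $k>1$, the ratio $k/(k+1)^2$ also exceeds the sequential ratio $(\sqrt{k}+1)^{-2}$ of~\cite{CHZ21}. For the monotone SSP the ratio is $(1-\epsilon)/(k+1)$.
\item For $\log^{13}n\le k\le n$, the algorithm \Prune{} has a ratio of $(1-\epsilon)/k$ with $\OO(\log n/\log k)$ adaptivity and $\OO(n\log^3 n)$ queries. In particular, a constant number of rounds suffices when $k=n^{\Omega(1)}$.
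\item For the non-monotone SSKP, \Pipe{} has a ratio of $(1-\epsilon)\frac{k}{(k+1)(k+2d+1)}$ with $\OO(\log n)$ adaptivity and $\OO(n\log^4 n)$ queries.
\end{itemize}

\noindent\textbf{Challenges and Techniques.} A parallel threshold greedy algorithm passes through about $\log n$ thresholds, and at each threshold it needs about $\log n$ rounds to exhaust the candidates. For a general $k$-system the thresholds cannot simply be treated independently, because a few valuable elements may change which less valuable sets are feasible.

We spend only a constant number of rounds on each threshold and leave some candidates unprocessed. The whole greedy algorithm is run $\OO(\log n)$ times, and a candidate that is left over gets twice its sampling weight in the next run. This is the reweighting method of Clarkson~\cite{Cla95}. It guarantees that every element is left over in only a small fraction of the runs. A run needs information only from nearby and higher thresholds of earlier runs. The runs can therefore follow each other through the thresholds in a pipeline, and the two logarithms are added instead of multiplied.

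For non-monotone functions, no element should be used by too many runs. Discarding elements at random, as in~\cite{CHZ21,CHT23}, achieves this but leads to the $\sqrt{k}$ term in the denominator. We charge a price for elements that are used too often. The extra gain collected when a priced element is chosen then pays for the runs in which its price keeps it out. Using dual prices to combine solutions of an approximation algorithm goes back to Carr and Vempala~\cite{CV02}, and our prices are virtual queues in the sense of~\cite{Nee10}. A single price per element would make every threshold depend on all the others and destroy the pipeline. We therefore split each price into layers, one for each scale of marginal gain, and every threshold reads only a constant number of layers.

When $k$ is large there is much more room. The algorithm can afford samples whose total value is $k^{\Omega(1)}$ times the value it is aiming for. This lets it treat all thresholds in the same round and multiply the weights by $k^{\Omega(1)}$ at a time.

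Section~\ref{sec:rw} reviews earlier work and Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:alg} contains the two algorithms and their analysis. Section~\ref{sec:knap} adds knapsack constraints, and Section~\ref{sec:con} concludes with the gaps that remain.

\begin{table}[t]
\caption{Algorithms for non-monotone submodular maximization over $k$-systems. The parameter $\epsilon$ is fixed, factors $1-\epsilon$ are omitted, and $r$ is the size of a largest feasible set.}\label{tb:rw}
\centering
\resizebox{\textwidth}{!}{
\begin{tabular}{lllll}
\toprule
Constraint & Reference & $1/\text{Ratio}$ & Adaptivity & Queries\\
\midrule
$k$-System & \cite{CHZ21} & $k+2\sqrt{k}+1$ & sequential & $\tilde{\OO}(n)$\\
 & \cite{CHT23} & $k+2\sqrt{k+1}+2$ & $\OO(\sqrt{k}\log^2 n)$ & $\tilde{\OO}(\sqrt{k}\,nr)$\\
 & \cite{CHT23} & $k+2\sqrt{k+1}+2$ & $\OO(\sqrt{k}\log^2 n\log r)$ & $\tilde{\OO}(\sqrt{k}\,n)$\\
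 & \Pipe & $k+2+1/k$ & $\OO(\log n)$ & $\tilde{\OO}(n)$\\
 & \Prune{} ($k\ge\log^{13}n$) & $k$ & $\OO(\log n/\log k)$ & $\tilde{\OO}(n)$\\
\midrule
$k$-System and & \cite{FHK23} & $k+2d+\OO(\sqrt{k+d})$ & sequential & $\mathrm{poly}(n)$\\
$d$ knapsacks & \Pipe & $k+2d+\OO(\sqrt{d+1})$ & $\OO(\log n)$ & $\tilde{\OO}(n)$\\
\bottomrule
\end{tabular}}
\end{table}

\section{Related Work}\label{sec:rw}
Table~\ref{tb:rw} lists the results closest to ours.

\subsection{Algorithms for the SSP}
The greedy algorithm has a ratio of $1/(k+1)$ for the monotone SSP~\cite{FNW78}. For the non-monotone SSP, a sequence of papers~\cite{GRST10,MBK16,FHK17,FHK23,CHZ21} led to the ratio $(\sqrt{k}+1)^{-2}$. The ratio $k/(k+1)^2$ was obtained by Feldman, Harshaw and Karbasi~\cite{FHK17,FHK23} for the smaller class of $k$-extendible systems. More structure allows better ratios; see~\cite{FW26} for intersections of matroids. All of these algorithms are sequential.

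In the parallel setting, Balkanski, Rubinstein and Singer~\cite{BRS19} introduced adaptive sequencing and used it for matroids with $\OO(\log n\log r)$ rounds. Chekuri and Quanrud~\cite{CQ19} parallelized the greedy algorithm for matroids and matchoids with a similar number of rounds. Quinzan et al.~\cite{QDGF21} considered the non-monotone SSP. An error in their analysis was identified in~\cite{CHT23}, which is the closest work to this paper.

\subsection{Algorithms with Knapsack Constraints}
Sequential algorithms for the SSKP reject elements whose ratio of gain to cost is below a guessed threshold~\cite{BV14,MBK16,FHK23}, and we use the same device. For a knapsack constraint alone there are several parallel algorithms~\cite{ENV19,AFL21,CHT23,TPHP24}, and the same holds for a cardinality constraint (see~\cite{CCK25}). We claim no better ratio for these special cases.

\subsection{Lower Bounds}
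For every fixed integer $k$, polynomially many value and independence queries cannot give a ratio better than $1/(k+1/2)$ for the SSP, even for monotone functions~\cite{FHK17,FHK23}.

For adaptivity, Balkanski and Singer~\cite{BS18} proved the following for monotone functions and a cardinality constraint. If $q\le\log n$, then no algorithm with $q$ rounds obtains the ratio $n^{-1/(2q+2)}(q+3)\log^2 n$ with probability $\omega(1/n)$. A cardinality constraint is a $k$-system for every $k\ge1$. Hence any algorithm with a ratio of $\Omega(1/k)$ for the SSP has
\begin{equation}\label{eq:lb}
q+1=\Omega\Big(\frac{\log n}{\log(k\log n)}\Big).
\end{equation}

\section{Preliminaries}\label{sec:pre}
Let $\N$ be a ground set with $n\ge2$ elements. We write $X+v$ for $X\cup\{v\}$, and $f(v\mid X)=f(X+v)-f(X)$, which is zero for $v\in X$. For a real number $y$, let $y^+=\max\{y,0\}$.

\begin{definition}[Submodular Function]
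A function $f\colon2^{\N}\to\mathbb{R}_{\ge0}$ is submodular if $f(v\mid X)\ge f(v\mid Y)$ whenever $X\subseteq Y$ and $v\notin Y$.
\end{definition}

\begin{definition}[$k$-System]
Let $\I\subseteq2^{\N}$ be non-empty and closed under taking subsets; its members are called independent. A base of $Y\subseteq\N$ is a maximal independent subset of $Y$. For a real $k\ge1$, the pair $(\N,\I)$ is a $k$-system if $|X_1|\le k|X_2|$ for any two bases $X_1,X_2$ of any set $Y$.
\end{definition}

The two problems are:
\begin{itemize}
\item SSP: $\max\{f(S)\colon S\in\I\}$.
\item SSKP: $\max\{f(S)\colon S\in\I,\ c_1(S)\le1,\dots,c_d(S)\le1\}$, where each $c_j$ is non-negative and additive.
\end{itemize}
We regard the SSP as the case $d=0$ and put $c=c_1+\dots+c_d$. Let $O$ be an optimal solution and $\OPT=f(O)$, so that $c(O)\le d$. Elements that are infeasible on their own are removed in advance. An independent set $A$ \emph{blocks} $v$ if $A+v\notin\I$.

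As in~\cite{CHT23}, adaptivity counts rounds of queries to $f$, and independence queries may be made freely between rounds. Our bounds on the number of queries count both kinds.

Fix $\epsilon\in(0,1/20]$. One round gives $\tau_0=\max_vf(v\mid\emptyset)\le\OPT$. If $\tau_0\le0$ then $\emptyset$ is optimal, so we assume $\tau_0>0$. For every integer $i$ let
\[
\tau_i=(1-\epsilon)^i\tau_0,\qquad \Delta_i=\tau_i-\tau_{i+1}.
\]
Let $h=\Theta(\epsilon^{-1}\log(n/\epsilon))$ be the least integer with $\tau_h\le\epsilon\tau_0/n$. The indices $0,\dots,h$ are called \emph{levels}. Note that $\sum_{j\ge i}\Delta_j=\tau_i$ and $n\tau_h\le\epsilon\OPT$.

We need three simple facts.

\begin{lemma}[\cite{BFNS14}]\label{lm:bfns}
If a random set $Y$ contains each element with probability at most $p$, then $\E[f(Y\cup O)]\ge(1-p)f(O)$.
\end{lemma}

\begin{lemma}\label{lm:block}
Let $A_0\subseteq\dots\subseteq A_h$ be independent, and for $v\in A_h$ let $i(v)$ be the least $i$ with $v\in A_i$. Then
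\[
\sum_{o\in O}\sum_{i=0}^h\Delta_i\,\one[A_i\text{ blocks }o]\le k\sum_{v\in A_h}\tau_{i(v)}.
\]
\end{lemma}
\begin{proof}
Let $O_i$ be the set of elements of $O$ blocked by $A_i$. Then $A_i$ is a base of $A_i\cup O_i$, and $O_i$ extends to another base. So $|O_i|\le k|A_i|$. Multiply by $\Delta_i$ and sum over $i$.
\end{proof}

Order $O$ arbitrarily, let $O_{<o}$ be the set of elements before $o$, and define
\[
w_o=f(o\mid O_{<o})^+,\qquad b_o(X)=\min\{w_o,\ f(o\mid X)^+\}.
\]
Truncating at $w_o$ allows us to ignore a small fraction of the runs for each $o$, even if its marginal gain is very large in those runs.

\begin{lemma}\label{lm:trunc}
We have $\sum_{o\in O}w_o\le\OPT-f(\emptyset)$, and $f(X\cup O)\le f(X)+\sum_{o\in O}b_o(X)$ for every $X\subseteq\N$.
\end{lemma}
\begin{proof}
The set $\{o\colon w_o>0\}$ is feasible, and by submodularity its value is at least $f(\emptyset)+\sum_ow_o$. For the second claim, write $f(X\cup O)-f(X)=\sum_of(o\mid X\cup O_{<o})$. The term of $o$ is zero if $o\in X$. Otherwise it is at most both $w_o$ and $f(o\mid X)$.
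\end{proof}

\section{Approximation Algorithms}\label{sec:alg}
We first describe a procedure that handles one level in a constant number of rounds (Section~\ref{sec:wb}). We then present \Pipe{} (Section~\ref{sec:pipe}) and \Prune{} (Section~\ref{sec:prune}).

\subsection{The WeightedBatch Procedure}\label{sec:wb}
\WB{} (Algorithm~\ref{alg:wb}) is a weighted form of adaptive sequencing~\cite{BRS19}. It tests only geometrically spaced prefixes, as in~\cite{BBS20}. It also keeps unsuccessful elements in the working set while excluding them from the output, as in~\cite{CK24}.

The input is an independent set $A$, a threshold $\theta_v\in(0,\infty]$ for each element, and a weight $x_v>0$ for each element. We write $x(X)=\sum_{v\in X}x_v$. The \emph{pool} of an independent set $X$ is
\[
P(X)=\{v\notin X\colon X+v\in\I,\ f(v\mid X)\ge\theta_v\}.
\]
It can only shrink as $X$ grows. An element of a sequence that extends $A$ \emph{fails} if its marginal gain with respect to $A$ and its predecessors is below its threshold. Let
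\[
\beta=\epsilon^2/6,\qquad m=\lceil(2/\beta)\ln(3/\epsilon)\rceil.
\]
The \emph{checkpoints} of a sequence of length $\ell$ are $\ell$ and the integers $\lfloor(1+\beta)^j\rfloor\le\ell$ with $j\ge0$.

\begin{algorithm}[ht]
\caption{$\WB(A,\theta,x)$}\label{alg:wb}
$L\gets P(A)$\;
\For{$m$ iterations, or until $L=\emptyset$}{
Build a maximal sequence $v_1,\dots,v_\ell$ of distinct elements of $L$, drawing $v_j$ with probability proportional to $x$ among those that can be added to $A\cup\{v_1,\dots,v_{j-1}\}$\;\label{ln:seq}
In one round, find which $v_j$ fail, and find $P_s=P(A\cup\{v_1,\dots,v_s\})$ for every checkpoint $s$\;
$s\gets$ the least checkpoint with $x(P_s)\le(1-\beta)x(L)$\;
\If{at most $3\beta s$ of $v_1,\dots,v_s$ fail\label{ln:test}}{
Append $v_1,\dots,v_s$ to $A$; \ $L\gets P_s$\;}
}
\Return{$(A,L)$}\;
\end{algorithm}

The checkpoint $s$ exists because $P_\ell=\emptyset$. We call the elements of the returned set $L$ \emph{leftovers}.

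\begin{lemma}\label{lm:wb}
\WB{} returns an independent set $A$ and its pool $L=P(A)$, with the following properties.
\begin{enumerate}
\item At most a $3\beta$ fraction of the appended elements fail.
\item $\E[x(L)]\le(\epsilon/3)\,x(\N)$.
\item It uses at most $m+1$ rounds and $\OO(mn\beta^{-1}\log n)$ queries.
\end{enumerate}
\end{lemma}
\begin{proof}
Property 1 is enforced by Line~\ref{ln:test}.

For property 2, consider one iteration, and define $P_j$ for every $j\ge0$ as in the algorithm. Let $s^*$ be the least index with $x(P_{s^*})\le(1-\beta)x(L)$. The sets $P_j$ decrease, so the chosen checkpoint satisfies $s^*\le s\le(1+\beta)s^*$.

The event $j\le s^*$ is determined by $v_1,\dots,v_{j-1}$. On this event, $v_j$ is drawn from a set that lies between $P_{j-1}$ and $L$, and it fails only if it is outside $P_{j-1}$. Since $x(P_{j-1})>(1-\beta)x(L)$, the conditional probability of failure is at most $\beta$. We can therefore couple the failure indicators of $v_1,\dots,v_{s^*}$ so that they are bounded by independent Bernoulli variables $\xi_1,\xi_2,\dots$ of mean $\beta$.

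The averages $(\xi_1+\dots+\xi_j)/j$ form a backward martingale. By Doob's maximal inequality, with probability at least $1/2$ all of them are at most $2\beta$. In that case at most $2\beta s^*+(s-s^*)\le3\beta s$ elements of the prefix fail, and Line~\ref{ln:test} accepts it. So each iteration multiplies $x(L)$ by at most $1-\beta/2$ in expectation, and $(1-\beta/2)^m\le\epsilon/3$.

For property 3, Line~\ref{ln:seq} needs no value queries. It needs at most $n$ independence queries, since we may draw elements by weight without replacement and skip the blocked ones. Each of the $\OO(\beta^{-1}\log n)$ checkpoints costs $\OO(n)$ queries.
\end{proof}

\subsection{The Algorithm for the SSP}\label{sec:pipe}
\Pipe{} (Algorithm~\ref{alg:pipe}) performs $T$ \emph{runs}, each of which passes through all the levels. It has a target frequency $p$ and a parameter $\rho\ge0$. The parameter $\rho$ is used only for knapsack constraints, and is zero for the SSP. We set
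\[
(p,\kappa)=\begin{cases}\big(\max\{\epsilon,\frac1{k+1}\},\ \frac{k}{k+1}\big)&\text{for general }f,\\[2pt] (1,\ 1)&\text{for monotone }f.\end{cases}
\]
Let $D$ be the least integer with $(1-\epsilon)^D\le\epsilon$, and let
\[
J=h+D,\qquad B=\epsilon^{-2},\qquad T=\lceil(J+1)(B+1)/\epsilon\rceil.
\]

Think of a marginal gain $\tau_a$ as a stack of \emph{layers} with thicknesses $\Delta_a,\Delta_{a+1},\dots$. Every element $v$ has a queue $Q^t_{v,j}\ge0$ for each layer $j\in\{0,\dots,J\}$. In run $t$, the fraction
\[
\varphi^t_{v,j}=\min\{1,\ Q^t_{v,j}/B\}
\]
of layer $j$ is charged as a price. An element is a candidate at level $i$ if what remains of its gain is about $\tau_i$ or more. Precisely, let $a=a(t,i,v)$ be the largest integer with $\max\{0,i-D\}\le a\le i$ and
\begin{equation}\label{eq:net}
\sum_{j=a}^{i+D}\Delta_j\,(1-\varphi^t_{v,j})\ge\tau_{i+1}.
\end{equation}
The threshold of $v$ is
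\begin{equation}\label{eq:theta}
\theta_v=\begin{cases}\max\{\tau_a,\ \rho\,c(v)\}&\text{if $a$ exists and }\rho\,c(v)\le\tau_{i-D},\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

Two observations will be used below. First, a finite threshold satisfies
\begin{equation}\label{eq:range}
\tau_i\le\theta_v\le\tau_{i-D}\le2\tau_i/\epsilon.
\end{equation}
Second, $\varphi^t_{v,a}<1$. Indeed, \eqref{eq:net} becomes false when the term $j=a$ is removed. For $a<i$ this follows from the maximality of $a$. For $a=i$ it follows from $\sum_{j=i+1}^{i+D}\Delta_j<\tau_{i+1}$.

\begin{algorithm}[ht]
\caption{$\Pipe(p,\rho)$}\label{alg:pipe}
$x^i_v\gets1$ and $Q^1_{v,j}\gets0$ for all elements $v$, levels $i$ and layers $j$\;
\For{$t\gets1$ \KwTo $T$}{
$A^t_{-1}\gets\emptyset$; \ $z^t_{v,j}\gets0$ for all $v,j$\;
\For{$i\gets0$ \KwTo $h$}{
Compute the thresholds $\theta$ from \eqref{eq:net} and \eqref{eq:theta}\;\label{ln:cellstart}
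$(A^t_i,L^t_i)\gets\WB(A^t_{i-1},\theta,x^i)$\;
$x^i_v\gets2x^i_v$ for all $v\in L^t_i$\;
$z^t_{v,j}\gets1$ for all $v\in A^t_i\setminus A^t_{i-1}$ and all $j$ with $a(t,i,v)\le j\le J$\;\label{ln:cellend}
}
$Q^{t+1}_{v,j}\gets(Q^t_{v,j}+z^t_{v,j}-p)^+$ for all $v,j$\;
$A^t\gets A^t_h$; \ $S^t\gets$ the elements of $A^t$ that did not fail, in their order of insertion\;
}
\Return{$S^1,\dots,S^T$}\;
\end{algorithm}

We analyze the algorithm in the order written. Theorem~\ref{thm:complexity} shows how to overlap the runs without changing any of their results. The first lemma says that no element is often left over.

\begin{lemma}\label{lm:left}
With probability at least $1-1/n$, for every level $i$ and every element $v$ there are at most $\epsilon T$ runs $t$ with $v\in L^t_i$.
\end{lemma}
\begin{proof}
Fix $i$. By Lemma~\ref{lm:wb}, each run multiplies $x^i(\N)$ by at most $1+\epsilon/3$ in conditional expectation. By Markov's inequality and a union bound, with probability at least $1-1/n$ every level ends with
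\[
x^i(\N)\le n^2(h+1)(1+\epsilon/3)^T.
\]
An element that is left over $q$ times has weight $2^q$. Hence $q\le\log_2(n^2(h+1))+\epsilon T/2$. The first term is at most $\epsilon T/2$, because $\epsilon T/2\ge200(h+1)$ and $h\ge\ln n$.
\end{proof}

The next lemma has two parts. The prices keep the frequency of every element below about $p$. Conversely, a price stays high only if it is paid with frequency about $p$.

\begin{lemma}\label{lm:queue}
For every element $v$:
\begin{enumerate}
\item $v$ belongs to at most $(p+\epsilon)T$ of the sets $A^t$;
\item for every layer $j$,
\[
\frac1T\sum_{t}\varphi^t_{v,j}(1-z^t_{v,j})\le\frac kT\sum_t\varphi^t_{v,j}z^t_{v,j}+\frac\epsilon2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $v$, and put $Q^t_{-1}=z^t_{-1}=0$.

We claim that $Q^t_j-Q^t_{j-1}\le B+1$ for all $t$ and $j\ge0$, and prove this by induction on $t$. If $z^t_j=z^t_{j-1}$, the update cannot increase $(Q_j-Q_{j-1})^+$. Otherwise $v$ was inserted in run $t$ with $a=j$. Then $\varphi^t_j<1$, so $Q^t_j<B$ and $Q^{t+1}_j<B+1$. This proves the claim, and it gives $Q^{T+1}_J\le(J+1)(B+1)\le\epsilon T$. Now $v\in A^t$ exactly when $z^t_J=1$, and $\sum_t(z^t_J-p)\le Q^{T+1}_J$. Part 1 follows.

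For part 2, let $\Psi(y)=\int_0^{y^+}\min\{1,s/B\}\,ds$. The derivative of $\Psi$ is $(1/B)$-Lipschitz and equals $\varphi^t_j$ at $Q^t_j$. Therefore
\[
\Psi(Q^{t+1}_j)=\Psi(Q^t_j+z^t_j-p)\le\Psi(Q^t_j)+\varphi^t_j(z^t_j-p)+\frac1{2B}.
\]
Summing over $t$ and using $\Psi\ge0=\Psi(0)$ gives $\sum_t\varphi^t_j(p-z^t_j)\le T/(2B)$. Since $p\ge1/(k+1)$, we have $1-(k+1)z^t_j\le(p-z^t_j)/p$. Hence
\[
\frac1T\sum_t\varphi^t_j\big(1-(k+1)z^t_j\big)\le\frac1{2Bp}\le\frac\epsilon2,
\]
where the last step uses $p\ge\epsilon$.
\end{proof}

We now account for the marginal gain that an optimal element still has at the end of a run. Apart from small errors and the knapsack term, the element was blocked, left over, or kept out by its price.

\begin{lemma}\label{lm:single}
For every run $t$ and every $o\in O$,
\begin{align*}
b_o(A^t)\le{}&\rho\,c(o)+3\epsilon w_o+2\tau_h+\sum_{i=0}^h\Delta_i\,\one[A^t_i\text{ blocks }o]\\
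&+\sum_{\substack{0\le i\le h\\ \tau_i\le w_o}}\Delta_i\,\one[o\in L^t_i]+\sum_{\substack{0\le j\le J\\ \tau_j\le w_o}}\Delta_j\,\varphi^t_{o,j}(1-z^t_{o,j}).
\end{align*}
\end{lemma}
\begin{proof}
Write $b=b_o(A^t)$ and $\varphi_j=\varphi^t_{o,j}$. We may assume $b>\max\{\rho\,c(o),\tau_h\}$. Then $o\notin A^t$, so $z^t_{o,j}=0$ for all $j$. Since $b\le\tau_0$, there is a level $e$ with $\tau_e\le b<\tau_{e-1}$. Define the net gain
\[
\nu=\sum_{j=e}^J\Delta_j(1-\varphi_j)\le\tau_e.
\]
Because $\tau_e\ge(1-\epsilon)b$ and $\tau_{J+1}\le\tau_h$, we have
\begin{equation}\label{eq:b}
b\le\epsilon b+\tau_h+\nu+\sum_{j=e}^J\Delta_j\varphi_j.
\end{equation}
All layers in this sum satisfy $\tau_j\le w_o$, so it is at most the last sum in the lemma. It remains to bound $\nu$, and we may assume $\nu>0$.

Let $i$ be any level with $\tau_i\le\nu$ and $i\le e+D-1$. Then $\max\{0,i-D\}\le e\le i$, and
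\[
\sum_{j=e}^{i+D}\Delta_j(1-\varphi_j)\ge\nu-\tau_{i+D+1}\ge\tau_i-\epsilon\tau_i=\tau_{i+1}.
\]
So $a(t,i,o)$ exists and is at least $e$. Moreover, $\rho\,c(o)<b<\tau_{e-1}\le\tau_{i-D}$. The threshold of $o$ at level $i$ therefore satisfies
\[
\theta_o\le\max\{\tau_e,\rho\,c(o)\}\le b\le f(o\mid A^t)\le f(o\mid A^t_i).
\]
As $L^t_i$ is the pool of $A^t_i$, either $A^t_i$ blocks $o$ or $o\in L^t_i$. Also $\tau_i\le\nu\le w_o$.

The sum of $\Delta_i$ over all such levels is at least
\[
(1-\epsilon)\nu-\max\{\tau_{h+1},\tau_{e+D}\}\ge\nu-2\epsilon b-\tau_h.
\]
This also holds if there is no such level, since the left side is then non-positive. So $\nu$ is at most $2\epsilon b+\tau_h$ plus the first two sums in the lemma. Substituting into \eqref{eq:b} and using $b\le w_o$ completes the proof.
\end{proof}

Averaging over the runs gives the main inequality. We state it for all $d$ and $\rho$, for use in Section~\ref{sec:knap}.

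\begin{lemma}\label{lm:main}
With probability at least $1-1/n$,
\[
(\kappa-9\epsilon)\OPT\le\frac{k+1}{(1-\epsilon)^2}\max_tf(S^t)+\rho d.
\]
\end{lemma}
\begin{proof}
Fix a run $t$. For $v\in A^t$, let $i(v)$, $a(v)$ and $\theta_v$ be its level, index and threshold when it was inserted. Let $G^t$ be the sum of the marginal gains of the elements of $S^t$ at their insertion into $A^t$. Define also
\[
U^t=\sum_{v\in A^t}\tau_{i(v)},\qquad \Pi^t=\sum_{v\in\N}\sum_{j=0}^J\Delta_j\varphi^t_{v,j}z^t_{v,j},\qquad \Theta^t=\sum_{v\in A^t}\theta_v.
\]
Thus $\Pi^t$ is the total price paid in the run.

By Lemma~\ref{lm:wb} and \eqref{eq:range}, the thresholds of the failed elements sum to at most $3\beta(2/\epsilon)U^t=\epsilon U^t\le\epsilon\Theta^t$. Hence $\Theta^t\le G^t/(1-\epsilon)$. A failed element gains less than its threshold, so
\begin{equation}\label{eq:AS}
f(A^t)\le f(\emptyset)+\frac{G^t}{1-\epsilon},\qquad f(S^t)\ge f(\emptyset)+G^t,
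\end{equation}
where the second inequality is submodularity. By \eqref{eq:net}, every $v\in A^t$ satisfies
\[
\theta_v\ge\tau_{a(v)}\ge\sum_{j=a(v)}^J\Delta_j\ge(1-\epsilon)\tau_{i(v)}+\sum_{j=a(v)}^J\Delta_j\varphi^t_{v,j}.
\]
Summing over $v$ yields
\begin{equation}\label{eq:pay}
U^t+\Pi^t\le\frac{\Theta^t}{1-\epsilon}\le\frac{G^t}{(1-\epsilon)^2}.
\end{equation}

Now assume the event of Lemma~\ref{lm:left}. Sum Lemma~\ref{lm:single} over $o\in O$ and average over $t$, writing a bar for this average. We use $\sum_{i\colon\tau_i\le w_o}\Delta_i\le w_o$ and $\sum_ow_o\le\OPT$.
\begin{itemize}
\item The first three terms contribute at most $\rho d+5\epsilon\OPT$.
\item Blocking contributes at most $k\bar U$, by Lemma~\ref{lm:block}.
\item Leftovers contribute at most $\epsilon\OPT$, by Lemma~\ref{lm:left}.
\item Prices contribute at most $k\bar\Pi+\epsilon\OPT/2$, by Lemma~\ref{lm:queue}.
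\end{itemize}
Together with Lemma~\ref{lm:trunc}, \eqref{eq:AS} and \eqref{eq:pay}, this gives
\begin{align*}
\frac1T\sum_tf(A^t\cup O)&\le f(\emptyset)+\frac{(k+1)\bar G}{(1-\epsilon)^2}+\rho d+7\epsilon\OPT\\
&\le\frac{k+1}{(1-\epsilon)^2}\max_tf(S^t)+\rho d+7\epsilon\OPT.
\end{align*}

If $f$ is monotone, the left side is at least $\OPT$. In general, apply Lemma~\ref{lm:bfns} to $A^t$ for a uniformly random $t$, with the outcome of the algorithm held fixed. By Lemma~\ref{lm:queue}, the left side is at least $(1-p-\epsilon)\OPT\ge(\kappa-2\epsilon)\OPT$.
\end{proof}

\begin{theorem}\label{thm:ratio}
For the SSP, run \Pipe{} with $\rho=0$ and let $S$ be the best of $S^1,\dots,S^T$. Then $S$ is feasible, and with probability at least $1-1/n$,
\[
f(S)\ge(1-20\epsilon)\frac{k}{(k+1)^2}\OPT.
\]
If $f$ is monotone, the bound is $(1-20\epsilon)\OPT/(k+1)$.
\end{theorem}
\begin{proof}
Each $S^t$ is a subset of the independent set $A^t$. Apply Lemma~\ref{lm:main}. Since $\kappa\ge1/2$, we have $(1-\epsilon)^2(\kappa-9\epsilon)\ge(1-20\epsilon)\kappa$.
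\end{proof}

\begin{theorem}\label{thm:complexity}
\Pipe{} can be executed with $\OO(\epsilon^{-7}\log^2(1/\epsilon)\log(n/\epsilon))$ adaptive rounds and $\mathrm{poly}(1/\epsilon)\cdot n\log^3n$ queries.
\end{theorem}
\begin{proof}
Call Lines~\ref{ln:cellstart}--\ref{ln:cellend} for the pair $(t,i)$ a \emph{cell}, and give each cell its own random bits. Cell $(t,i)$ reads three things: the set $A^t_{i-1}$, the weights $x^i$ left by cell $(t-1,i)$, and the queues $Q^t_{v,j}$ with $j\le i+D$.

These queues are determined by the values $z^{t'}_{v,j}$ with $t'<t$ and $j\le i+D$. A cell at level $i'$ sets $z^{t'}_{v,j}$ only for $j\ge i'-D$. So among the cells of earlier runs, cell $(t,i)$ reads only from those with $i'\le i+2D$.

Execute cell $(t,i)$ in stage $(2D+1)t+i$. All the cells from which it reads belong to earlier stages, so the results are the same as in the sequential order. There are $\OO(DT+h)$ stages, and each takes at most $m+1$ rounds. The bound on the rounds follows from
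\[
D=\OO(\epsilon^{-1}\log(1/\epsilon)),\qquad T=\OO(\epsilon^{-4}\log(n/\epsilon)),\qquad m=\OO(\epsilon^{-2}\log(1/\epsilon)).
\]
The bound on the queries follows by applying Lemma~\ref{lm:wb} to each of the $T(h+1)$ cells.
\end{proof}

\subsection{The Algorithm for the SSP with Large $k$}\label{sec:prune}
In this section we assume $d=0$ and $k\ge(h+1)^{12}$. For fixed $\epsilon$ and large $n$, this holds whenever $k\ge\log^{13}n$. The parameters of this section are
\[
\lambda=\lfloor k^{1/8}\rfloor,\qquad K=\lambda^2(h+1),\qquad \ell=\lceil1/\epsilon\rceil,\qquad T=\Big\lceil\frac{2\ln(2n/\epsilon)}{\epsilon\ln\lambda}\Big\rceil.
\]
Since $h\ge(1-\epsilon)\epsilon^{-1}\ln(n/\epsilon)$ and $n/\epsilon\ge40$, they satisfy
\begin{equation}\label{eq:par}
\lambda\ge h+1\ge3/\epsilon,\qquad T\le h+1.
\end{equation}

\Prune{} (Algorithm~\ref{alg:prune}) combines reweighting with the sample-and-prune method of Kumar et al.~\cite{KMVV13}. It receives a guess $g$ of $\OPT$, and we put $N_i=\lceil g/(k\tau_i)\rceil$. It maintains a set $Y$, which need not be independent and serves only to lower marginal gains. Each iteration draws $\ell$ disjoint samples and adds one of them, chosen at random, to $Y$. This is a form of the random batch selection of~\cite{CHT23}.

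\begin{algorithm}[ht]
\caption{$\Prune(g)$}\label{alg:prune}
$Y\gets\emptyset$; \ $\N'\gets\N$; \ $x_v\gets1$ for all $v$\;
\For{$t\gets1$ \KwTo $T$}{
$u_v\gets f(v\mid Y)$ for all $v\in\N'$\;
\For{$j\gets1$ \KwTo $\ell$}{
For each level $i$, make $KN_i$ independent draws, proportional to $x$, from $C^j_i=\{v\in\N'\colon u_v\le K\tau_i\}$ (no draws if this set is empty)\;
Let $R^j$ list these draws in order of level, and remove them from $\N'$\;
}
Choose $j$ uniformly from $\{1,\dots,\ell\}$; let $R=R^j$ and $C_i=C^j_i$, and let $R_i$ be the set of draws in $R$ of levels $0,\dots,i$\;
Scan $R$. Accept a draw $v$ of level $i$ if its marginal gain with respect to $Y$ and the earlier draws of $R$ is at least $\tau_i$, and the accepted set does not block it\;
Let $S^t_i$ be the set accepted at levels $0,\dots,i$, and let $S^t=S^t_h$\;
For each $i$, let $V_i=\{v\in C_i\colon f(v\mid Y\cup R_i)\ge\tau_i,\ S^t_i+v\in\I\}$ if fewer than $N_i$ draws of level $i$ were accepted, and $V_i=\emptyset$ otherwise\;
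$x_v\gets\lambda x_v$ for all $v\in\bigcup_iV_i$; \ $Y\gets Y\cup R_h$\;
}
\Return{the best of $S^1,\dots,S^T$}\;
\end{algorithm}

\begin{lemma}\label{lm:viol}
With probability at least $1-\epsilon$, every element belongs to $\bigcup_iV_i$ in at most $\epsilon T$ iterations.
\end{lemma}
\begin{proof}
Fix an iteration and a level $i$ with $C_i\ne\emptyset$. Condition on the chosen index $j$ and on all draws made before those of $R^j$ at level $i$. Let $W_s$ be the set of elements of $C_i$ that would be accepted after $s$ draws of this level. We replace $W_s$ by $\emptyset$ once $N_i$ draws of this level have been accepted.

The sets $W_s$ decrease, and $W_{KN_i}=V_i$. There are at most $N_i$ indices $s$ for which draw $s+1$ lands in $W_s$. Hence
\[
N_i\ge\sum_{s=0}^{KN_i-1}\frac{\E[x(W_s)]}{x(C_i)}\ge KN_i\,\frac{\E[x(V_i)]}{x(\N)}.
\]
So each iteration multiplies $x(\N)$ by at most $1+\lambda(h+1)/K=1+1/\lambda$ in conditional expectation. With probability at least $1-\epsilon$, the final total weight is at most $(n/\epsilon)e^{T/\lambda}$. An element reweighted $q$ times then satisfies
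\[
q\le\frac{\ln(n/\epsilon)+T/\lambda}{\ln\lambda}\le\frac{\epsilon T}2+\frac T\lambda\le\epsilon T.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:prune}
Let $k\ge(h+1)^{12}$. Run \Prune{} in parallel for all $g=2^j\tau_0\le4n\tau_0$ with $j\ge0$. Let $S$ be the best among the results, the singletons and $\emptyset$. Then
\[
\E[f(S)]\ge(1-7\epsilon)\OPT/k.
\]
The algorithm uses $\OO\big(1+\frac{\log(n/\epsilon)}{\epsilon\log k}\big)$ adaptive rounds and $\mathrm{poly}(1/\epsilon)\cdot n\log^3n$ queries. For fixed $\epsilon$ and $k\le n$, its adaptivity is optimal up to a constant factor among algorithms with a ratio of $\Omega(1/k)$.
\end{theorem}
\begin{proof}
An iteration takes two rounds. The first computes the values $u_v$. The second computes the marginal gains along $R$ and the values $f(v\mid Y\cup R_i)$. An iteration makes $\OO(nh)$ queries, because a repeated draw has zero gain. This gives the complexity bounds. Optimality follows from \eqref{eq:lb}, since $k\ge\log n$.

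For the ratio, we may assume $f(\emptyset)<\OPT/k$ and $\tau_0<\OPT/k$, since otherwise $\emptyset$ or a singleton suffices. Then $\OPT\le f(\emptyset)+n\tau_0$ implies $\OPT\le2n\tau_0$. So some guess has $\OPT\le g\le2\OPT$, and we analyze that execution. Note that $N_i\le2g/(k\tau_i)$. From now on, $Y$ is the final set and $Y^t$ is its value after iteration $t$.

\emph{The samples have little value.} Sum $u_v^+$ over all draws of all samples, taking $u_v$ at the time of the draw. By \eqref{eq:par}, the total is at most
\[
T\ell\sum_{i=0}^hKN_i\cdot K\tau_i\le\frac{4T\ell(h+1)K^2}{k}\OPT\le\frac{8(h+1)^4\lambda^4}{\epsilon k}\OPT\le\epsilon\OPT.
\]
The last step uses $\lambda^4\le\sqrt k$ and $\sqrt k\ge(h+1)^6\ge9(h+1)^4/\epsilon^2$. A drawn element in $Y$ contributes at most $u_v^+$ to $f(Y)$. A drawn element $o\in O\setminus Y$ has $b_o(Y)\le u_o^+$, and $b_o(Y)=0$ for $o\in O\cap Y$. Let $O'$ be the set of elements of $O$ that are never drawn. Lemma~\ref{lm:trunc} gives
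\begin{equation}\label{eq:Y}
f(Y\cup O)\le f(\emptyset)+\epsilon\OPT+\sum_{o\in O'}b_o(Y)\le(1+\epsilon)\OPT.
\end{equation}

\emph{Charging the remaining elements.} We claim that on the event of Lemma~\ref{lm:viol},
\begin{equation}\label{eq:claim}
kf(S)\ge f(Y\cup O)-5\epsilon\OPT.
\end{equation}
Let $U^t$ be the sum of $\tau_i$ over the accepted draws of iteration $t$, where $i$ is the level of the draw. By submodularity, $f(S^t)\ge f(\emptyset)+U^t$. If some iteration accepts $N_i$ draws of a level $i$, then $f(S)\ge g/k\ge\OPT/k$, and \eqref{eq:claim} follows from \eqref{eq:Y}. Suppose this never happens.

Fix $o\in O'$ and an iteration $t$. If $f(o\mid Y^t)<\tau_h$, then $b_o(Y)\le\tau_h$. Otherwise let $e$ be the level with $\tau_e\le f(o\mid Y^t)<\tau_{e-1}$. One of three cases occurs.
\begin{enumerate}
\item $o\notin C_e$. Then $u_o>K\tau_e$, so $f(o\mid Y^t)<2u_o/K\le u_o/\lambda$. The marginal gain of $o$ has dropped by a factor of $\lambda$ and is still at least $\tau_h$. This happens in at most $\ln(\tau_0/\tau_h)/\ln\lambda\le\epsilon T$ iterations.
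\item $o\in V_e$. This happens in at most $\epsilon T$ iterations.
\item $o\in C_e\setminus V_e$. Since $f(o\mid Y^{t-1}\cup R_e)\ge f(o\mid Y^t)\ge\tau_e$, the set $S^t_e$ blocks $o$, and so does every $S^t_i$ with $i\ge e$. As $(1-\epsilon)b_o(Y)\le\tau_e$, we get
\[
b_o(Y)\le\epsilon w_o+\tau_h+\sum_{i=0}^h\Delta_i\,\one[S^t_i\text{ blocks }o].
\]
\end{enumerate}
In the first two cases we use $b_o(Y)\le w_o$. Average over $t$, sum over $o\in O'$ and apply Lemma~\ref{lm:block}. The result is
\[
\sum_{o\in O'}b_o(Y)\le4\epsilon\OPT+k\max_tU^t.
\]
With \eqref{eq:Y}, this proves \eqref{eq:claim}.

\emph{Taking expectations.} The event of Lemma~\ref{lm:viol} fails with probability at most $\epsilon$. When it fails, \eqref{eq:Y} shows that \eqref{eq:claim} is violated by at most $\OPT$. So $k\,\E[f(S)]\ge\E[f(Y\cup O)]-6\epsilon\OPT$. Each element occurs in at most one sample, and that sample is chosen with probability $1/\ell\le\epsilon$. Lemma~\ref{lm:bfns} gives $\E[f(Y\cup O)]\ge(1-\epsilon)\OPT$, which completes the proof.
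\end{proof}

A $k$-system is also an $\alpha$-system for every $\alpha\ge k$. So for fixed $\epsilon$ and any $\alpha$ with $\max\{k,(h+1)^{12}\}\le\alpha\le n$, Theorem~\ref{thm:prune} and \eqref{eq:lb} show that a ratio of $\Theta(1/\alpha)$ takes $\Theta(\log n/\log\alpha)$ rounds.

\section{Extensions for Knapsack Constraints}\label{sec:knap}
We now let $d\ge1$. By \eqref{eq:theta}, every element of $S^t$ gains at least $\rho$ times its total cost. Hence a run that violates a knapsack constraint must already have collected a large value.

Let $M$ be the largest value of $f$ on $\emptyset$ and the singletons, so that $M\le\OPT\le nM$. For every $g=M(1-\epsilon)^{-j}\le nM$ with $j\ge0$, we run \Pipe{} in parallel with
\[
\rho=\frac{2(\kappa-9\epsilon)g}{k+2d+1}.
\]
Each set $S^t$ is replaced by its longest prefix that satisfies all the knapsack constraints. The output $S$ is the best of these prefixes and the singletons.

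\begin{theorem}\label{thm:knap}
For the SSKP, the set $S$ is feasible, and with probability at least $1-1/n$,
\[
f(S)\ge(1-20\epsilon)\frac{k}{(k+1)(k+2d+1)}\OPT.
\]
If $f$ is monotone, the bound is $(1-20\epsilon)\OPT/(k+2d+1)$. The adaptivity is as in Theorem~\ref{thm:complexity}, and the number of queries is $\mathrm{poly}(1/\epsilon)\cdot n\log^4n$.
\end{theorem}
\begin{proof}
There are $\OO(\epsilon^{-1}\log n)$ guesses, which gives the complexity bounds. Let $\gamma=(\kappa-9\epsilon)\OPT/(k+2d+1)$. One guess satisfies $(1-\epsilon)\OPT\le g\le\OPT$, and for it we have $2(1-\epsilon)\gamma\le\rho\le2\gamma$. Consider that execution.

Suppose some $S^t$ is shortened to a prefix $X$, and let $v$ be the next element. Then $c(X+v)>1$. By submodularity and non-negativity,
\[
f(X)+f(\{v\})\ge f(X+v)\ge\rho\,c(X+v)\ge\rho.
\]
So $f(S)\ge\rho/2\ge(1-\epsilon)\gamma$.

Otherwise every $S^t$ is feasible. On the event of Lemma~\ref{lm:main},
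\[
\frac{k+1}{(1-\epsilon)^2}f(S)\ge(k+2d+1)\gamma-2d\gamma=(k+1)\gamma.
\]
In both cases $f(S)\ge(1-\epsilon)^2\gamma\ge(1-20\epsilon)\kappa\OPT/(k+2d+1)$.
\end{proof}

When $d$ is large it is better to treat the constraint as a $k'$-system with $k'=\max\{k,\sqrt{2d+1}\}$. The denominator is then $k'+2d+2+(2d+1)/k'=k+2d+\OO(\sqrt{d+1})$, as listed in Table~\ref{tb:rw}. This is the form of the guarantee that~\cite{FHK23} obtains sequentially for $k$-extendible systems.

\section{Conclusions}\label{sec:con}
We have shown that, in rounds of value queries, general $k$-systems are essentially as easy to parallelize as a cardinality constraint. With $\OO(\log n)$ rounds and nearly linearly many queries, \Pipe{} reaches the greedy ratio for monotone functions and the denominator $k+2+1/k$ for non-monotone functions, up to a factor of $1-\epsilon$. It also accepts knapsack constraints. For large $k$, \Prune{} has the optimal adaptivity $\Theta(\log n/\log k)$.

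Several gaps remain. We do not determine the best additive constant in the denominator, and a factor of $\log\log n$ separates the bounds on adaptivity when $k$ is small. The dependence on $\epsilon$ is polynomial but worse than in~\cite{CHT23}. The additive constant in the denominator becomes visible only for $\epsilon=\OO(1/k)$, where \Pipe{} takes $\mathrm{poly}(k)\log n$ rounds. The independence queries, as in~\cite{CHT23}, are not counted in the adaptivity. Finally, our results are theoretical, and we have not tested the algorithms experimentally.

\begin{thebibliography}{99}\small
\bibitem{AFL21} G.~Amanatidis, F.~Fusco, P.~Lazos, S.~Leonardi, A.~Marchetti-Spaccamela and R.~Reiffenh\"auser. Submodular maximization subject to a knapsack constraint: Combinatorial algorithms with near-optimal adaptive complexity. \emph{ICML}, 2021.
\bibitem{BV14} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. \emph{SODA}, 2014.
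\bibitem{BRS19} E.~Balkanski, A.~Rubinstein and Y.~Singer. An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model. \emph{STOC}, 2019.
\bibitem{BS18} E.~Balkanski and Y.~Singer. The adaptive complexity of maximizing a submodular function. \emph{STOC}, 2018.
\bibitem{BBS20} A.~Breuer, E.~Balkanski and Y.~Singer. The FAST algorithm for submodular maximization. \emph{ICML}, 2020.
\bibitem{BFNS14} N.~Buchbinder, M.~Feldman, J.~Naor and R.~Schwartz. Submodular maximization with cardinality constraints. \emph{SODA}, 2014.
\bibitem{CV02} R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random Structures and Algorithms}, 20(3), 2002.
\bibitem{CQ19} C.~Chekuri and K.~Quanrud. Parallelizing greedy for submodular set function maximization in matroids and beyond. \emph{STOC}, 2019.
\bibitem{CCK25} Y.~Chen, W.~Chen and A.~Kuhnle. Breaking barriers: Combinatorial algorithms for non-monotone submodular maximization with sublinear adaptivity and $1/e$ approximation. \emph{ICML}, 2025.
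\bibitem{CK24} Y.~Chen and A.~Kuhnle. Practical and parallelizable algorithms for non-monotone submodular maximization with size constraint. \emph{Journal of Artificial Intelligence Research}, 79, 2024.
\bibitem{Cla95} K.~L.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM}, 42(2), 1995.
\bibitem{CHT23} S.~Cui, K.~Han, J.~Tang, X.~Li, A.~Zhiyuli and H.~Li. Practical parallel algorithms for non-monotone submodular maximization. arXiv:2308.10656.
\bibitem{CHZ21} S.~Cui, K.~Han, T.~Zhu, J.~Tang, B.~Wu and H.~Huang. Randomized algorithms for submodular function maximization with a $k$-system constraint. \emph{ICML}, 2021.
\bibitem{ENV19} A.~Ene, H.~L.~Nguyen and A.~Vladu. Submodular maximization with matroid and packing constraints in parallel. \emph{STOC}, 2019.
\bibitem{FHK17} M.~Feldman, C.~Harshaw and A.~Karbasi. Greed is good: Near-optimal submodular maximization via greedy optimization. \emph{COLT}, 2017.
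\bibitem{FHK23} M.~Feldman, C.~Harshaw and A.~Karbasi. How do you want your greedy: Simultaneous or repeated? \emph{Journal of Machine Learning Research}, 24, 2023.
\bibitem{FW26} M.~Feldman and J.~Ward. Submodular maximization over a matroid $k$-intersection: Multiplicative improvement over greedy. arXiv:2602.08473, 2026.
\bibitem{FNW78} M.~L.~Fisher, G.~L.~Nemhauser and L.~A.~Wolsey. An analysis of approximations for maximizing submodular set functions---II. \emph{Mathematical Programming Study}, 8, 1978.
\bibitem{GRST10} A.~Gupta, A.~Roth, G.~Schoenebeck and K.~Talwar. Constrained non-monotone submodular maximization: Offline and secretary algorithms. \emph{WINE}, 2010.
\bibitem{KMVV13} R.~Kumar, B.~Moseley, S.~Vassilvitskii and A.~Vattani. Fast greedy algorithms in MapReduce and streaming. \emph{SPAA}, 2013.
\bibitem{MBK16} B.~Mirzasoleiman, A.~Badanidiyuru and A.~Karbasi. Fast constrained submodular maximization: Personalized data summarization. \emph{ICML}, 2016.
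\bibitem{Nee10} M.~J.~Neely. \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool, 2010.
\bibitem{QDGF21} F.~Quinzan, V.~Dosko\v{c}, A.~G\"obel and T.~Friedrich. Adaptive sampling for fast constrained maximization of submodular functions. \emph{AISTATS}, 2021.
\bibitem{TPHP24} T.~D.~Tran, C.~V.~Pham, D.~T.~K.~Ha and P.~N.~H.~Pham. Improved parallel algorithm for non-monotone submodular maximization under knapsack constraint. \emph{IJCAI}, 2024.
\end{thebibliography}

\end{document}
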